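\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Isom}{\mathrm{Isom}}

\begin{document}

\title{Three right-angled 120-cells around a pentagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Douba proved that there are convex cocompact right-angled reflection groups in dimension $5$ that have a topological $3$-sphere as limit set and are not virtually $4$-dimensional real hyperbolic lattices. We give a short proof, using an explicit group built from three copies of the right-angled $120$-cell.
\end{abstract}

\maketitle

Let $\Gamma$ be a discrete group of isometries of real hyperbolic space $\HH^d$. Its \emph{limit set} is the set of points of $\partial_\infty\HH^d$ at which an orbit in $\HH^d$ accumulates. The group is \emph{convex cocompact} if it preserves a nonempty closed convex set with compact quotient. It is then Gromov-hyperbolic, and its limit set is a copy of its Gromov boundary. We call $\Gamma$ a \emph{right-angled reflection group} if it is generated by the reflections in the walls of a convex polyhedron any two of whose walls are orthogonal or disjoint. This note gives a simpler proof of the following result of Douba~\cite[Thm.~1]{Douba}.

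\begin{theorem}\label{main}
The group $\Isom(\HH^5)$ contains convex cocompact right-angled reflection groups $\Gamma$ such that the limit set of $\Gamma$ is homeomorphic to $S^3$ and no finite-index subgroup of $\Gamma$ embeds discretely in $\Isom(\HH^4)$.
\end{theorem}

Examples that are not right angled had been found by Lee--Marquis~\cite{LM}. Douba's examples are branched covers in the manner of Gromov--Thurston~\cite{GT}, with cone angle $2\pi n$. To realize them in $\HH^5$, he builds a large polyhedron out of coarse convex hulls and replaces two of its walls by equidistant hypersurfaces. To exclude $\HH^4$, he shows that finite-index subgroups have trivial centralizer, recovers a fundamental polyhedron, glues part of it to part of another polyhedron, and applies Mostow rigidity and Zariski density to the hybrid.

We use the cone angle $3\pi/2$ instead, which makes these steps unnecessary. Three right-angled $120$-cells fit around a common pentagon in three mutually orthogonal hyperplanes of $\HH^5$, and a one-line inequality shows that their remaining walls define a convex cocompact group. An action of this group on $\HH^4$ would produce a right-angled hexagon with sides alternately $\ell$ and $2\ell$, where $\ell$ is the edge length of the $120$-cell. No such hexagon exists, because these are the side lengths of a right-angled octagon.

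The construction is a variant of one due to Douba--Lee--Marquis--Ruffoni~\cite{DLMR}. They realize the Przytycki--\'Swi\k{a}tkowski subdivisions~\cite{PS} as nerves of hyperbolic reflection groups, and their building block is the $120$-cell with four mutually adjacent facets removed, where we remove two. For the boundary of the $4$-simplex, their theorem already gives a convex cocompact right-angled reflection group in $\Isom(\HH^5)$ with limit set $S^3$, but it makes no assertion about embeddings in $\Isom(\HH^4)$. Right-angled $120$-cells meeting orthogonally in $\HH^5$ also appear in~\cite[\S1]{Chen}. Rigidity of facets has been used to constrain right-angled polyhedra by Raimbault~\cite{Raimbault} and by Guo--Zheng~\cite{GZ}. The latter authors compare the $2$-faces of the dodecahedron, of its double and of other possible facets, and exclude certain polygons by the same kind of congruence argument as we do. From~\cite{Douba} we keep the use of the Davis complex to identify the limit set, and the use of Mostow rigidity in dimensions $3$ and $4$.

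We work in the hyperboloid model $\HH^d\subset\RR^{d,1}$. To a finite set $S$ of unit spacelike vectors we attach the abstract right-angled Coxeter group
\[
W_S=\langle\, r_s,\ s\in S \mid r_s^2=1,\ \ r_sr_t=r_tr_s \text{ if } s\perp t\,\rangle .
\]
Its \emph{nerve} is the simplicial complex whose simplices are the sets of pairwise orthogonal elements of $S$. Recall from~\cite{Davis} that $W_S$ is virtually torsion-free, that $W_T$ is a subgroup of $W_S$ for $T\subset S$, and that $r_sr_t$ has infinite order if $s$ and $t$ are distinct and not orthogonal. We quote three standard results, all of which are also used in~\cite{Douba}.

\begin{itemize}
\item[(A)] Suppose that distinct $s,t\in S$ always satisfy $\langle s,t\rangle=0$ or $\langle s,t\rangle<-1$, and that some $p\in\HH^d$ satisfies $\langle p,s\rangle<0$ for all $s\in S$. Then the hyperplanes $s^\perp$ are the walls of a right-angled polyhedron, and sending $r_s$ to the reflection in $s^\perp$ embeds $W_S$ discretely in $\Isom(\HH^d)$~\cite{Vinberg}. Since no two walls are asymptotic, the image is convex cocompact~\cite[Thm.~4.7]{DH}.
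\item[(B)] If the nerve is a PL triangulation of $S^{n-1}$, then $W_S$ acts properly, cocompactly and isometrically on a $\mathrm{CAT}(0)$ space, the Davis complex, that is homeomorphic to $\RR^n$ and has visual boundary homeomorphic to $S^{n-1}$. See \cite{DJ} and \cite[Thms.~10.6.1, 12.3.3, I.8.4]{Davis}, or \cite[Thm.~2.4]{LM}.
\item[(C)] For $d\geq3$, every isomorphism between cocompact lattices in $\Isom(\HH^d)$ is conjugation by a unique isometry~\cite{Mostow}.
\end{itemize}

The next two lemmas are routine consequences of (C); compare~\cite[Lem.~2]{Douba}.

\begin{lemma}\label{extend}
Let $G$ be a virtually torsion-free group acting properly and cocompactly on $\RR^d$ by homeomorphisms, where $d\geq 3$.
\begin{enumerate}
\item[(i)] If $G$ acts properly and isometrically on $\HH^k$ with $k\leq d$, then $k=d$ and this action is cocompact.
\item[(ii)] If a finite-index subgroup of $G$ embeds discretely in $\Isom(\HH^d)$, then $G$ acts properly and isometrically on $\HH^d$.
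\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a torsion-free subgroup $G_0$ of finite index, the aspherical manifolds $G_0\backslash\RR^d$ and $G_0\backslash\HH^k$ are homotopy equivalent. The first has $H_d(\,\cdot\,;\mathbb{Z}/2)\neq0$, so the second is closed and $d$-dimensional.

(ii) We may take the subgroup $G_0$ to be normal. By (i), its image is a cocompact lattice. By (C), conjugation by $g\in G$ on $G_0$ is induced by a unique isometry $\rho(g)$. Uniqueness makes $\rho$ a homomorphism extending the given embedding. The resulting action is proper because its restriction to $G_0$ is.
\end{proof}

\begin{lemma}\label{facet}
Let $G$ be the reflection group of a compact right-angled polyhedron in $\HH^3$. If $G$ acts properly and isometrically on $\HH^k$ with $k\leq3$, then $k=3$ and the action is conjugate to the original one by an isometry.
\end{lemma}

\begin{proof}
By Lemma~\ref{extend}(i), $k=3$ and the action is cocompact. Its kernel is a finite normal subgroup of $G$. In the original action this subgroup has a nonempty $G$-invariant fixed subspace, which must be all of $\HH^3$. So the kernel is trivial, and (C) applies.
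\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\varphi=(1+\sqrt5)/2$, and let $P\subset\HH^4$ be the regular right-angled $120$-cell. Its facets are dodecahedra, and its $2$-faces are regular right-angled pentagons, of side length $\ell$, say. A set of facets has a common point exactly when their normals are pairwise orthogonal. The outward unit normals are the vectors $n_v=(\varphi^{3/2},\sqrt2\,\varphi v)$, where $v$ runs over the vertices of a regular $600$-cell inscribed in the unit sphere of $\RR^4$. Adjacent vertices satisfy $v\cdot w=\varphi/2$, and all other pairs of distinct vertices satisfy $v\cdot w\leq1/2$. Since $\langle n_v,n_w\rangle=2\varphi^2\,v\cdot w-\varphi^3$,
\begin{equation}\label{gap}
\text{distinct normals of $P$ are orthogonal or have inner product $\leq-\varphi$.}
\end{equation}

Write vectors of $\RR^{4,1}=\RR^{2,1}\oplus\RR^2$ as $(x,y_1,y_2)$. Move $P$ so that two adjacent facets have the outward normals $m_1=(0,-1,0)$ and $m_2=(0,0,-1)$, and let $N$ be the set of the other $118$ normals. By~\eqref{gap}, the coordinates $y_1,y_2$ of an element of $N$ lie in $\{0\}\cup[\varphi,\infty)$. Exchanging $y_1$ and $y_2$ is a symmetry of $P$, since the bisector of an edge of the $600$-cell is a mirror. This exchange therefore preserves $N$.

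Let $S\subset\RR^{5,1}=\RR^{2,1}\oplus\RR^3$ consist of the vectors
\[
(x,y_1,y_2,0),\qquad (x,y_1,y_2)\in N,
\]
and their images under all permutations of the last three coordinates. Put $W=W_S$. By the symmetry of $N$, the elements of $S$ in each hyperplane $\{y_i=0\}$ form exactly one copy of $N$. The \emph{support} of a vector is the set of $i$ with $y_i\neq0$. For $s,t\in S$,
\begin{equation}\label{nested}
\text{if neither of their supports contains the other, then }\langle s,t\rangle\leq-\varphi.
\end{equation}
Indeed, after a permutation we have $s=(x,y,z,0)$ and $t=(x',y',0,z')$ with $z,z'\geq\varphi$. Both $(x,y,z)$ and $(x',y',z')$ belong to $N$, so
\[
\langle s,t\rangle=\langle(x,y,z),(x',y',z')\rangle-zz'\leq1-\varphi^2=-\varphi .
\]
Supports have at most two elements, so a family with nested supports lies in a single copy of $N$. By~\eqref{nested}, this applies to every simplex of the nerve $L$ of $W$.

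To see that $L$ is a $3$-sphere, delete the time coordinate from all vectors. In the Klein model, $P$ is a simple Euclidean polytope, and the truncated normals are Euclidean outward normals to its facets. The sets of normals that are pairwise orthogonal in $\RR^{4,1}$ thus span the cones of its normal fan, which subdivides $\RR^4$ into simplicial cones. A cone having $m_i$ as a generator lies in $\{y_i\leq0\}$, and a cone with all its generators in $N$ lies in the quadrant $\{y_1,y_2\geq0\}$. So the cones of the second kind subdivide exactly this quadrant. It follows that the cones on the simplices of $L$ subdivide each of the three facets of $\RR^2\times[0,\infty)^3$. The subdivisions agree where two facets meet, since both use there the cones whose generators satisfy $y_i=y_j=0$. Projection along $(0,0,1,1,1)$ maps the union of the three facets homeomorphically onto $\RR^4$, linearly on each cone. Hence $L$ is a PL triangulation of $S^3$, and (B) applies to $W$ with $n=4$.

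\begin{proposition}\label{nolattice}
No finite-index subgroup of $W$ embeds discretely in $\Isom(\HH^4)$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{nolattice}]
We first find a hexagon in $L$. Choose a vertex of $P$ on the facets with normals $m_1,m_2$, and let $u,u'$ be the normals of the other two facets at this vertex. They have empty support, and we also regard them as elements of $S$. These two facets meet in a pentagon $F$. The sides of $F$ are cut out by facets with normals
\[
m_1,\ m_2,\ \alpha,\ \beta,\ \alpha'
\]
in cyclic order, and two of these five vectors are orthogonal exactly when they are consecutive. So $\alpha$ has support $\{1\}$ and $\beta$ has support $\{1,2\}$. The exchange of $y_1$ and $y_2$ preserves $F$, and so it fixes $\beta$ and swaps $\alpha$ with $\alpha'$. Permuting the coordinates of $a_1=(\alpha,0)$ and $b_{12}=(\beta,0)$ therefore gives six vectors
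\begin{equation}\label{hexagon}
a_1,\ b_{12},\ a_2,\ b_{23},\ a_3,\ b_{13},
\end{equation}
which we index by their supports and order cyclically. All six are orthogonal to $u$ and $u'$. Consecutive ones are orthogonal to each other, and by~\eqref{nested} no other two are.

For $s$ in~\eqref{hexagon}, let $S(s)=S\cap s^\perp$. We claim that $W_{S(s)}$ is the reflection group of a compact right-angled polyhedron $D_s\subset\HH^3$, with faces labelled by $S(s)$, such that the faces $u$ and $u'$ meet in an edge $\gamma_s$ with these properties:
\begin{itemize}
\item the ends of $\gamma_s$ lie on the faces labelled by the two neighbors of $s$ in~\eqref{hexagon};
\item the length of $\gamma_s$ is $\ell$ if $s=b_{ij}$, and $2\ell$ if $s=a_i$.
\end{itemize}
By symmetry it suffices to treat $b_{12}$ and $a_1$. By~\eqref{nested}, the set $S(b_{12})$ lies in $\{y_3=0\}$, so it consists of the normals of $P$ orthogonal to $\beta$. We take $D_{b_{12}}$ to be the facet of $P$ with normal $\beta$, and $\gamma_{b_{12}}$ is then a side of $F$.

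Again by~\eqref{nested}, the set $S(a_1)$ consists of the vectors $(x,y_1,y_2,0)$ and $(x,y_1,0,y_2)$ with $(x,y_1,y_2)\in N\cap\alpha^\perp$. Let $D_{a_1}$ be the double of the facet of $P$ with normal $\alpha$ across its face in $\{y_2=0\}$. The faces of $D_{a_1}$ have the normals $(x,y_1,y_2)$ and $(x,y_1,-y_2)$, and we label them by $(x,y_1,y_2,0)$ and $(x,y_1,0,y_2)$ respectively. Two faces are adjacent exactly when their labels are orthogonal. This is clear if the labels lie in the same copy of $N$. If they do not, the faces lie strictly on opposite sides of the mirror, and the labels are not orthogonal by~\eqref{nested}. The edge $\gamma_{a_1}$ is a side of $F$ together with its mirror image, and it ends on the faces $b_{12}$ and $b_{13}$. This proves the claim.

Now suppose that the proposition fails. By (B) and Lemma~\ref{extend}(ii), $W$ acts properly and isometrically on $\HH^4$. For $t\in S$, the fixed set $E_t$ of $r_t$ is a nonempty totally geodesic subspace. If $s,t$ are distinct and not orthogonal, then $r_sr_t$ has infinite order, so $E_s\cap E_t=\emptyset$. In particular, $E_s\neq\HH^4$ for each $s$ in~\eqref{hexagon}. The group $W_{S(s)}$ commutes with $r_s$, so it acts properly on $E_s$. By Lemma~\ref{facet}, $E_s$ is a hyperplane, and we may place $D_s$ in $E_s$ so that each $r_t$ with $t\in S(s)$ acts on $E_s$ as the reflection in the face $t$.

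Let $E=E_u\cap E_{u'}$. Then $E\cap E_s$ is the line containing $\gamma_s$, so $\dim E\leq2$. If $s,t$ are consecutive in~\eqref{hexagon}, then $E\cap E_s\cap E_t$ is a single point, and it is an end of both $\gamma_s$ and $\gamma_t$. These segments are perpendicular, since $r_t$ reverses the line of $\gamma_s$ and fixes $\gamma_t$ pointwise. So $E$ is a plane, in which the six segments form a closed path with right angles. The path turns the same way at both ends of each $\gamma_s$. Indeed, the three segments not adjacent to $\gamma_s$ form a connected set that misses $E_s$, and hence they lie on one side of the line $E\cap E_s$.

A path in $\HH^2$ that always turns the same way through a right angle is determined up to isometry by the lengths of its segments, which here are
\[
2\ell,\ \ell,\ 2\ell,\ \ell,\ 2\ell,\ \ell .
\]
Four regular right-angled pentagons around a common vertex form a convex right-angled octagon whose sides are alternately $2\ell$ and $\ell$. Our path is therefore congruent to six consecutive sides of this octagon. But those do not form a closed path, a contradiction.
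\end{proof}

It remains to realize $W$ in $\HH^5$.

\begin{proposition}\label{realize}
The reflections in the hyperplanes $s^\perp$, $s\in S$, generate a convex cocompact right-angled reflection group $\Gamma<\Isom(\HH^5)$ isomorphic to $W$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{realize}]
Distinct $s,t\in S$ are orthogonal or satisfy $\langle s,t\rangle\leq-\varphi<-1$, by~\eqref{gap} if their supports are nested and by~\eqref{nested} otherwise. Let $(p,0,0)$ be an interior point of the pentagon $P\cap\{y_1=y_2=0\}$. Then $\langle p,x\rangle<0$ for all $(x,y_1,y_2)\in N$, so $(p,0,0,0)$ has negative inner product with every element of $S$. Now apply (A).
\end{proof}

Since $\Gamma\cong W$ is convex cocompact, it is Gromov-hyperbolic and its limit set is homeomorphic to its Gromov boundary. That boundary is the visual boundary of the Davis complex, which is $S^3$ by (B). Together with Proposition~\ref{nolattice}, this shows that $\Gamma$ has all the required properties.
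\end{proof}

\begin{remark}
The set $N$ has $5$ elements with empty support, $6$ with each one-element support, and $101$ with support $\{1,2\}$. So $\Gamma$ is generated by $5+3\cdot6+3\cdot101=326$ reflections. The final contradiction in Proposition~\ref{nolattice} can also be checked numerically. We have $\cosh\ell=\varphi$, so in a right-angled hexagon with three alternate sides of length $\ell$, the other three sides have hyperbolic cosine $\varphi/(\varphi-1)=\varphi^2$. On the other hand, $\cosh2\ell=\varphi^3$.
\end{remark}

\begin{remark}
One obtains infinitely many pairwise nonisomorphic groups as in Theorem~\ref{main} as follows. The walls $a_1^\perp,a_2^\perp,a_3^\perp$ of the polyhedron of $\Gamma$ are pairwise disjoint. Take $k$ consecutive translates of this polyhedron under the infinite dihedral group generated by $r_{a_1}$ and $r_{a_2}$. Their union is a right-angled polyhedron whose reflection group has index $k$ in $\Gamma$, and so inherits the properties in the theorem. Each translate contributes its own copy of the wall $a_3^\perp$, so the abelianization of this group is finite of order at least $2^k$. These groups are all commensurable. We do not recover the examples with cone angle $2\pi n$ that are constructed in the course of the proof in~\cite{Douba}.
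\end{remark}

\end{document}
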